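# Polynomial vector fields on $\mathbb C^2$ with a proper transcendental trajectory

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a polynomial vector field on $\mathbb C^2$ with isolated zeros, and put $\omega_X=\iota_X(dx\wedge dy)$. A trajectory is *proper* if its closure is an analytic curve. It is *transcendental* if it is proper and lies in no algebraic curve.

**Previous results.** Brunella [Br] proved that if a trajectory has a transcendental, properly embedded, planar isolated end, then the foliation is $P$-complete for a polynomial $P$ with generic fibre $\mathbb C$ or $\mathbb C^*$. Building on this, the main theorem of Bustinduy [Bu] asserts that one transcendental trajectory isomorphic to $\mathbb C^*$ forces all trajectories to be proper.

The other results I know also need extra hypotheses:

- Malmquist [Ma] assumes a solution with finitely many branches.
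- Suzuki [Su] obtains a meromorphic first integral when the leaves are proper and parabolic.
- Camacho, Lins Neto and Sad [CLS] assume an algebraic limit set with hyperbolic holonomy.
- Bustinduy and Giraldo [BG] assume completeness along a trajectory.
- Claudon, Loray, Pereira and Touzet [CLPT] assume a compact leaf free of singularities.

**What is new.** The following theorem makes no assumption on the genus, ends or conformal type of the trajectories, or on the singularities of $X$.

**Theorem.** *Suppose that $X$ has a transcendental trajectory.*

**(A)** *At least one of the following holds.*

- **(R)** *$X$ is a pull-back of a Riccati equation: there are algebraically independent $P\in\mathbb C[x,y]$ and $R\in\mathbb C(x,y)$, and $a,b,c\in\mathbb C(t)$, with*
$$X(R)=\big(a(P)R^2+b(P)R+c(P)\big)\,X(P).$$
- **(E)** *$X$ has a nonconstant meromorphic first integral on $\mathbb C^2$, and $M\omega_X$ is closed for some $M\ne0$ such that $M^4$ or $M^6$ is rational.*

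**(B)** *If $X$ has three transcendental trajectories, then it has a nonconstant meromorphic first integral on $\mathbb C^2$, so all its trajectories are proper. One transcendental trajectory suffices unless (R) holds.*

The number three is optimal. In particular, the theorem of [Bu] is false as stated, and (B) is its correct form for arbitrary topological type.

**Example 1.** Let $\lambda=\sqrt2$ and
$$X=x^2\partial_x+\big(x(x-\lambda-1)y+1\big)\partial_y,\qquad \varphi(x)=\sum_{n\ge0}\frac{x^n}{\lambda(\lambda+1)\cdots(\lambda+n)}.$$
Since $x\varphi'=(x-\lambda)\varphi+1$, the trajectories other than $x=0$ are $xy=\varphi(x)+cx^{-\lambda}e^x$. For $c=0$ this is a closed transcendental curve isomorphic to $\mathbb C^*$. For $c\neq0$ it is dense in a real hypersurface. The step of [Bu] that fails is Lemma 1: translations in $x$ do not permute the leaves.

**Example 2.** Let $\nu=\sqrt2$ and $X=x\partial_x+\big(x(1+y^2)-(2\nu+1)y\big)\partial_y$. The solutions are $y=-u'/u$ with $u=x^{-\nu}(c_1J_\nu+c_2J_{-\nu})$. The monodromy is an irrational rotation, so exactly two trajectories are transcendental.

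**Example 3.** The field $2y\partial_x+(y^2+1)\partial_y$ has the trajectories $y^2+1=ce^x$, of infinite genus for $c\ne0$. The field $(2x+y)\partial_x+(3y+6x^2)\partial_y$ has the transcendental trajectories $(t^2\wp(t+c),t^3\wp'(t+c))$, where $\wp'^2=4\wp^3-1$. Its integrating factor is $(4x^3-y^2)^{-5/6}$.

**Method and credit.** Section 2 finds an invariant divisor $Z$ at infinity with $Z^2=0$, following the use of the index theorem in [Br, CLS]. Sections 3 and 4 construct a transverse structure near $Z$. The use of parabolic germs there is inspired by Nakai [Na], and the dimension count by Darboux and Jouanolou. Section 5 proves an extension theorem by $L^2$ methods, in the spirit of Napier and Ramachandran [NR]. For smooth curves such a theorem follows from Ueda theory (see [PT]). Sections 6 and 7 complete the proof.

Throughout, $X$ has a transcendental trajectory, and hence no algebraic first integral.

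## 2. An invariant divisor at infinity

Blow up $\mathbb P^2$ to obtain a surface $S$ on which the foliation $\mathcal F$ of $X$ has reduced singularities. The preimage $D$ of the line at infinity is a normal crossing tree of smooth rational curves. Its components are linearly independent in $NS(S)$.

We use the following local facts.

**(L1)** A nondegenerate reduced singularity has two separatrices, with Camacho–Sad indices $\lambda$ and $1/\lambda$, where $\lambda\notin\mathbb Q_{>0}$. It is linearizable if $\lambda\notin\mathbb R_{<0}$. If $\lambda<0$, the leaves through any small transversal to one separatrix, together with the other separatrix, fill a neighbourhood of the point. If $\lambda\in\mathbb Q_{<0}$, it is linearizable exactly when its holonomy has finite order [MM].

**(L2)** A saddle-node $p$ has coordinates $(x,y)$ in which the strong separatrix, of index $0$, is $x=0$. There are $k\geq1$ and $\lambda\in\mathbb C$ with the following property [MR]. Take the $2k$ small sectors of opening $7\pi/4k$ bisected by the rays where $x^k$ is imaginary. On the product of each sector with $\{|y|<2\}$ there is a holomorphic first integral
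$$h=Ye^{\xi},\qquad Y=y+O(x),\qquad \xi=\frac1{kx^k}-\lambda\log x.$$
On the overlaps where $\operatorname{Re}x^k>0$, consecutive functions $h$ differ by a constant. If the weak separatrix converges, it is $\{h=0\}$. We put $T_p=\{y=1\}$.

**(L3)** A point with $|y|\le1$, $x$ small and $h=c\ne0$ is joined inside $\{h=c\}$ to all points of $T_p\cap\{h=c\}$ near $x=0$, and these accumulate at $x=0$. Indeed, the level set is $Y=ce^{-\xi}$, and one moves $\xi$ vertically and horizontally.

Take a transcendental trajectory. By the Remmert–Stein theorem, the set $E$ where its closure in $S$ is not analytic is a nonempty union of components of $D$. Let $L$ be its closure in $S\setminus E$. Every component of $E$ is invariant, since a flow box would extend $L$ across a general point of a noninvariant one.

Call a connected invariant curve $B\subset D$ a *block* if each singular point of $\mathcal F$ on $B$ is either a nondegenerate singularity at a node of $B$, or a saddle-node at which $B$ is smooth and is the strong separatrix.

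**Lemma 1.**

1. *Each singular point of $\mathcal F$ on $E$ is a node of $E$, or a saddle-node whose strong separatrix lies in $E$.*
2. *There is exactly one block $B$, and $B\subset E$.*
3. *There is a divisor $Z=\sum_{C\subset B}m_CC$, with positive coefficients of gcd $1$, such that $Z\cdot C=0$ for all $C\subset B$.*

*Proof.* The curve $L$ has points off the separatrices arbitrarily near any singular point on $E$. An irrational $\lambda>0$ is impossible, since those leaves are locally dense in real hypersurfaces. For any other nondegenerate point, (L1) shows that $L$ accumulates on both separatrices. At a saddle-node whose weak separatrix lies in $E$, (L3) shows that $L$ accumulates on the strong one. This proves (1).

Group the components of $E$ into *classes*, connected through nondegenerate nodes. The saddle-nodes at nodes of $E$ are the edges of a forest on these classes. Orient each edge from weak to strong. A sink is then a block.

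On any block, the index formula $C^2=\sum_p CS(C,p)$ of [CS] shows, by induction from the ends of the tree, that the indices at nodes are rational. They are therefore negative. On a tree we can choose $m_C>0$ with $CS(C,C\cap C')=-m_{C'}/m_C$. The index formula then reads $Z\cdot C=0$.

By the definition, two distinct blocks are disjoint. Their divisors would be numerically proportional by the Hodge index theorem, contradicting the independence of the components of $D$. ∎

Thus $B$ and $Z$ do not depend on the trajectory. Below, $U$ is a small connected neighbourhood of $B$.

## 3. Holonomy along $B$

A statement about $s\in\mathbb C$ holds *far out* if, for every $K$, it holds on some half-strip $\{\operatorname{Re}s>R(K),\ |\operatorname{Im}s|<K\}$. Let $\mathcal G$ be the group of germs of holomorphic maps, defined far out, such that
$$g(s)=s+c(g)+o(1)\qquad(\operatorname{Re}s\to+\infty)$$
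uniformly in each strip. The map $c:\mathcal G\to\mathbb C$ is a homomorphism. An element of $\mathcal G$ is determined by its restriction to any half-strip.

### Local first integrals

At a regular point of $\mathcal F$ on $C\subset B$, take a flow box with first integral $x$ and $C=\{x=0\}$. Put $\sigma=-m_C\log x$.

At a node with multiplicities $m,m'$, there are coordinates on $|x|,|y|<3$ in which $\mathcal F$ is
$$m\frac{dx}x+m'(1+xy\,a(x,y))\frac{dy}y=0,$$
with $a$ bounded [MM]. Put $s=-m\log x-m'\log y$. Along leaves,
$$|ds|\le Ce^{-\delta\operatorname{Re}s}|d\log y|,\qquad \delta=1/\max(m,m').$$
Start at a point with $|x|,|y|<2$, bounded arguments and $\operatorname{Re}s$ large. Follow its leaf over the segment from $\log y$ to $0$. This segment has length $O(\operatorname{Re}s)$, so $s$ changes by $o(1)$ and the path stays in the chart. The final value of $s$ defines a holomorphic first integral $\sigma=s+o(1)$.

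In both cases $\sigma$ is transport along leaves to a transversal. Restricting to transversals shows that two branches of $\sigma$, or two such functions on overlapping charts, differ by composition with an element of $\mathcal G$.

### The group $G$

Let $N$ be the boundary of the real oriented blow-up of $S$ along the components of $B$. A point of $N$ is a point of $B$ with an argument for the local equation of each branch. Let $N^\circ$ be the part not lying over saddle-nodes.

The sectorial germs $g\circ\sigma$, $g\in\mathcal G$, form a principal $\mathcal G$-covering of $N^\circ$. Choose a connected component and call its germs *admissible*. Its covering group $G\subset\mathcal G$ is a quotient of $\pi_1(N^\circ)$. Put $G_0=G\cap\ker c$.

A $G$-invariant set, function or differential defined far out pulls back, by admissible germs, to a single-valued object on $U\setminus B$ away from the saddle-nodes. Conversely, a union of leaves or a first integral on $U\setminus B$ comes from a $G$-invariant one.

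In particular $L=\{\sigma\in A\}$ for a $G$-invariant set $A$ which is closed and discrete far out. Since $B\subset E$, the function $\operatorname{Re}s$ is unbounded on $A$ in some strip.

As $B$ is a tree of rational curves, $H_1(N^\circ)$ is generated by the meridians $\mu_C$ and the loops $\mu_p=\{|y|=1\}$ at the saddle-nodes. They satisfy the relations [Mu]
$$\sum_{C'\subset B}(C\cdot C')\mu_{C'}+\sum_{p\in C}\mu_p=0.$$
Multiply by $m_C$ and sum, writing $m_p=m_C$ for $p\in C$. This gives
$$\sum_pm_p\mu_p=0.\tag{1}$$
Moreover $c(\mu_C)=\pm2\pi im_C$ and $c(\mu_p)=0$. Hence $c(G)=2\pi i\mathbb Z$. Fix $\gamma\in G$ with $c(\gamma)=2\pi i$.

Call $g\in\mathcal G$ *analytic* if $g(s)-s$ is a holomorphic function of $e^{-s/n_0}$ near $0$, where $n_0=\operatorname{lcm}(m_C)$.

**Lemma 2.** *For a suitable choice of component, $G_0$ contains an analytic element $g_0\neq\mathrm{id}$.*

*Proof.* If $B$ contains a saddle-node or a nonlinearizable saddle, choose the component containing a flow-box germ $\sigma$ near it. A power of the local holonomy gives $g_0$.

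Otherwise we may take $a=0$ at all nodes. Then all transitions are analytic, and so is all of $G$ for the component of a flow-box germ. Suppose $G_0$ is trivial. Then $G=\langle\gamma\rangle$ and $\gamma^m(s)=s+2\pi im$, where $m$ is the multiplicity in that flow box. The function $\prod_{i=0}^{m-1}e^{-\gamma^i(s)/m}$ is $G$-invariant and comparable to $e^{-s}$. It gives a holomorphic first integral on $U$ vanishing exactly on $B$. Its small levels are compact, so $L$ is algebraic, a contradiction. ∎

After translating $s$, we have $g_0(s)=s+\kappa^{-1}e^{-\kappa s}(1+o(1))$ with $\kappa\in\mathbb Q_{>0}$. For $j\in\mathbb Z$ put
$$\Sigma_j=\{|\kappa\operatorname{Im}s-j\pi|<3\pi/4,\ \operatorname{Re}s\gg0\}.$$
The Leau–Fatou theorem [IY] gives univalent functions $w_j$, on slightly wider strips, with
$$w_j=e^{\kappa s}(1+o(1)),\qquad w_j\circ g_0=w_j+1.$$
Iterating $g_0^{(-1)^j}$ shows that
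$$A\cap\Sigma_j=\{w_j\in A_j\}\tag{2}$$
for a closed discrete $1$-periodic set $A_j\subset\mathbb C$. Some $A_j$ is nonempty.

We use repeatedly the following elementary fact.

**(U)** A $1$-periodic holomorphic function of polynomial growth, on a sector at infinity around a real half-axis, is constant. Indeed, it extends to a periodic entire function of polynomial growth.

**Lemma 3.** *There is an isomorphism $\ell$ of $G_0$ onto a discrete subgroup $\Lambda\subset\mathbb C$ such that $w_j\circ g=w_j+\ell(g)$ for all $j$. With $\varepsilon=e^{2\pi i\kappa}$, we have $\ell(\gamma g\gamma^{-1})=\varepsilon\ell(g)$.*

*Proof.* Take $a\in A_j$. Assume $j$ is even; the odd case is symmetric. In the coordinate $w=w_j$, an element $g\in G_0$ satisfies $g(w)=w+o(w)$, so $g'(w)\to1$. Hence $g_1=gg_0g^{-1}$ satisfies $g_1(w)=w+1+o(1)$.

The points $g_1(a+n)-n$ lie in $A_j$ and tend to $a+1$, so they equal $a+1$ for large $n$. Thus $g_1(w)-w-1$ is bounded on a right half-plane and vanishes at these points $a+n$. By the Blaschke condition it vanishes identically. So $g$ commutes with $g_0$.

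By (U), each $w_j\circ g-w_j$ is now constant. Its value is $\lim\kappa e^{\kappa s}(g(s)-s)$, which is independent of $j$ because consecutive strips overlap. This formula also gives the conjugation rule. Finally, $\Lambda$ preserves a nonempty discrete set $A_j$, so it is discrete. ∎

Since $\varepsilon\Lambda=\Lambda$, the order $d$ of $\varepsilon$ is $1,2,3,4$ or $6$. There are two possibilities.

**Rank two.** The functions $w_{j+1}-w_j$ are holomorphic and doubly periodic, hence constant. So the $w_j$ can be glued to one function $w$. For the same reason $w\circ\gamma=\varepsilon w+\text{const}$.

**Rank one.** Rescale so that $\Lambda=\mathbb Z$. Then $\varepsilon=\pm1$ and $2\kappa\in\mathbb Z$. Put $H_j=e^{2\pi iw_j}$. By (U),
$$H_{j+2\kappa}\circ\gamma=\text{const}\cdot H_j^{\varepsilon}.\tag{3}$$
On $\Sigma_j\cap\Sigma_{j+1}$ the difference $w_{j+1}-w_j$ is periodic and $o(w_j)$. Hence $H_{j+1}=\phi_j(H_j)$, where the *horn map* $\phi_j$ is a germ of biholomorphism fixing $0$ for even $j$ and $\infty$ for odd $j$.

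### Saddle-nodes on $B$

Use an admissible $\sigma$ as a coordinate on the universal cover of the punctured transversal $T_p$. The strong holonomy becomes an element $g_p\in G_0$. Put $n_p=\ell(g_p)\ne0$.

This holonomy adds $1$ to $u=-(\log h)/2\pi i$. Comparing leading terms gives $n_pu\sim e^{\kappa\sigma}$. In rank one, the sectors of (L2) therefore correspond to the strips $\Sigma_j$. In either rank, (U) gives on each sector
$$w_j\circ\sigma=-\frac{n_p}{2\pi i}\log h+\text{const},\tag{4}$$
with $w_j$ read as $w$ in rank two. In rank one, $H_j\circ\sigma=\text{const}\cdot h^{-n_p}$.

In rank two, (2), (4) and (L3) show that $L$ contains levels $\{h=c\}$ with $c\to0$. Hence:

$$\text{In rank two, the weak separatrices at saddle-nodes on $B$ converge and lie in $E$.}\tag{5}$$

## 4. The transverse structure near $B$

**Proposition 4.** *In rank one, all horn maps are Möbius transformations.*

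*Proof when $B$ contains a saddle-node $p$.* On an overlap where $\operatorname{Re}x^k>0$, we have $h\to\infty$ on $T_p$. By (L2) and (4), the horn map satisfies
$$\phi_j(c\,h^{-n_p})=c'(h+b)^{-n_p}.$$
As $\phi_j$ is single-valued, either $|n_p|=1$ or $b=0$. In both cases $\phi_j$ is Möbius. Winding around $x=0$, this covers all even $j$ if $n_p>0$, and all odd $j$ if $n_p<0$.

Both signs occur. If $\varepsilon=-1$, replacing $\sigma$ by $\gamma\circ\sigma$ changes the sign of $n_p$. If $\varepsilon=1$, then $G$ is abelian, and (1) gives $\sum m_pn_p=0$.

*Proof when $B$ contains no saddle-node.* We construct global first integrals. For a small disc $\mathbb D_r$ put
$$W_0=(\Sigma_0\cap\{H_0\in\mathbb D_r\})\cup(\Sigma_1\cap\{H_1\in\phi_0(\mathbb D_r)\}).$$
On $W_0$ define $H=H_0=\phi_0^{-1}(H_1)$. By (3), the sets $\gamma^nW_0$ are disjoint, and $H$ extends $G$-invariantly to their union.

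Here $N^\circ=N$ is compact, so finitely many admissible charts and transitions suffice. In each strip, the infimum of $\operatorname{Re}s$ on that union tends to $+\infty$ as $r\to0$. For small $r$ we therefore obtain an open set $W\subset U\setminus B$ with a first integral $H:W\to\mathbb D_r$, such that $\{|H|\le r'\}$ is closed in $S\setminus B$ for $r'<r$. Cauchy's estimates give $|dH|=O(\operatorname{dist}(\cdot,B)^{-\nu})$ for some integer $\nu$.

Fix $\chi\in C_c^\infty(\mathbb D_r)$ equal to $1$ on $\mathbb D_{r/2}$, and fix $0<|c|<r/2$. For a polynomial $\psi$ without constant term put
$$u_\psi=\chi(H)\,\psi\big(1/(H-c)\big),$$
extended by zero to $S\setminus B$. It is constant along leaves.

Let $\beta_\psi$ be $\bar\partial u_\psi$ away from the poles, extended by zero across them. As a form with values in $\mathcal O(\nu B)$ it is bounded, and hence $\bar\partial$-closed on all of $S$. The integer $\nu$ does not depend on $\psi$.

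Since $H^1(S,\mathcal O(\nu B))$ is finite-dimensional, we have $\beta_\psi=\bar\partial v_\psi$ for $\psi$ in a subspace of finite codimension. Choose $v_\psi$ linearly in $\psi$. By elliptic regularity it is a continuous $W^{1,2}$ section of $\mathcal O(\nu B)$.

The function $u_\psi-v_\psi$ is meromorphic on $S\setminus B$. Its derivative along $\mathcal F$ equals $-\partial_{\mathcal F}v_\psi$, which is smooth, so this derivative is holomorphic there. As $B$ is invariant, it is also an $L^2$ section of $K_{\mathcal F}(\nu B)$, where $K_{\mathcal F}$ is the cotangent bundle of the foliation. It therefore lies in the finite-dimensional space $H^0(S,K_{\mathcal F}(\nu B))$, and it vanishes for some $\psi\ne0$.

We have found a meromorphic first integral $f_c$ on $S\setminus B$ with polar set exactly $\{H=c\}$. On $\Sigma_j$ it equals $r_{j,c}(H_j)$, with $r_{j,c}$ meromorphic and nonconstant on $\mathbb C^*$. At $0$ and $\infty$ it grows at most like a power of $\big|\log|H_j|\big|$. So $r_{j,c}$ is rational and finite at both points.

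By Lüroth's theorem, the $f_c$ generate a field $\mathbb C(f)$. Write $f=r_j(H_j)$ on $\Sigma_j$. The polar set of $r_{j,c}$ is a nonempty union of fibres of $r_j$, and these sets are disjoint for different $c$. So $\deg r_j$ is at most the number of distinct poles of $r_{j,c}$.

- If $2\kappa\geq3$, then $r_{2,c}$ has no pole, which is impossible.
- If $2\kappa=2$, each $r_{j,c}$ has one pole. So all $r_j$ are Möbius, and so is $\phi_j=r_{j+1}^{-1}\circ r_j$.
- If $2\kappa=1$, each $r_{j,c}$ has two poles, so $\deg r_0\le2$. Write (3) as $H_1\circ\gamma=b/H_0$. Invariance of $f$ gives $r_0(b/\phi_0(z))=r_0(z)$. The germ $b/\phi_0$ sends $0$ to $\infty$, so it is the covering involution of $r_0$. Hence $\phi_0$ is Möbius, and by (3) so are all $\phi_j$. ∎

Write the affine coordinates as $(x_1,x_2)$.

**Corollary 5.**

1. *In rank one, the Schwarzian derivative $q=\{H_j\circ\sigma,x_2\}$, taken at fixed $x_1$, defines a meromorphic function on $U$.*
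2. *Suppose the $dw_j$ agree on overlaps, as they do in rank two. Write $\varpi=d(w_j\circ\sigma)=M\omega_X$. Then $M^d$ is meromorphic on $U$. The form $\varpi$ has order $-\kappa m_C-1$ along $C\subset B$. On $U\setminus B$ it has no zeros, and its only poles are simple ones along the curves $\{h=0\}$.*

*Proof.* Away from the saddle-nodes, $q$ and $M^d$ are single-valued on $U\setminus B$ by $G$-invariance. At a saddle-node, (4) extends them meromorphically to each sector times $\{|y|<2\}$. These extensions agree near $T_p$, so they glue. Both functions have polynomial growth at general points of $B$, so they extend across $B$ minus a finite set. Levi's theorem extends them across that set. The orders follow from $w_j\sim e^{\kappa s}$ and (4). ∎

## 5. An extension theorem

Say that $Z$ *moves* if $h^0(S,nZ)\ge2$ for some $n>0$. As $S$ is rational, this holds whenever an effective divisor not supported on $B$ is numerically proportional to $Z$.

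**Proposition 6.** *Suppose that $Z$ does not move.*

1. *Every meromorphic function on $U$ is rational.*
2. *For every algebraic curve $\Delta\supset B$, the image of $\pi_1(U\setminus\Delta)$ has finite index in $\pi_1(S\setminus\Delta)$.*

The proof does not use $\mathcal F$, so we may blow up $S$ and pull back $Z$.

**Lemma 7.** *If a connected complete Kähler surface $\Omega$ of infinite volume contains a copy of $U$, then $Z$ moves.*

*Proof.* Give $\mathcal O_\Omega(Z)$ a metric whose curvature $\theta$ has compact support. For real $f\in C_c^\infty(\Omega)$, the form $\alpha=\theta+i\partial\bar\partial f$ satisfies $\int\alpha\wedge\alpha=0$, because $Z^2=0$. Pointwise, $\alpha\wedge\alpha=((\operatorname{tr}\alpha)^2-|\alpha|^2)\,dV$. Thus
$$\|\alpha\|_{L^2}=\|\operatorname{tr}\theta+\operatorname{tr}(i\partial\bar\partial f)\|_{L^2}.$$
An $L^2$ harmonic function on a complete manifold is constant [Ya], so here it is zero. The Laplacians of test functions are therefore dense in $L^2$. We obtain metrics on $\mathcal O(Z)$ whose curvatures tend to $0$ in $L^2$.

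Cover $B$ by finitely many balls. The local $\partial\bar\partial$-lemma gives holomorphic frames whose log-norms tend to $0$ in $L^2_{loc}$. The log-moduli of their transition functions are pluriharmonic, so they tend to $0$ locally uniformly. A subsequence of the transition cocycles thus converges to a locally constant unitary cocycle. This limit is trivial on the simply connected curve $B$.

On a fixed Stein cover of the complex space $Z$, the bundle $\mathcal O(Z)|_Z$ is therefore represented by cocycles $\exp(a_n)$ with $a_n\to0$. Since $H^1(B,\mathbb Z)=0$, the map $\exp:H^1(Z,\mathcal O_Z)\to\operatorname{Pic}Z$ is injective, so $[a_n]$ is independent of $n$. The space $H^1(Z,\mathcal O_Z)$ is finite-dimensional and Hausdorff, so $[a_n]=0$.

Hence $\mathcal O(Z)|_Z$ is trivial. As $H^1(S,\mathcal O)=0$, we get $h^0(S,Z)\geq2$. ∎

**Lemma 8.** *Let $\pi:\Omega\to S$ be a connected unramified Riemann domain that is locally Stein over $S$, and let $\omega_S$ be a Kähler form. Then $\Omega$ has a complete Kähler form $\omega_\Omega\ge\pi^*\omega_S$.*

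*Proof.* Take finitely many coordinate balls $V_i'\Subset V_i''\Subset V_i$, with the $V_i'$ covering $S$ and $\pi^{-1}(V_i)$ Stein. If $d_i$ is the boundary distance in $\pi^{-1}(V_i)$, then $-\log d_i$ is plurisubharmonic. The ratios $d_i/d_j$ are bounded over $V_i''\cap V_j''$.

Choose smooth functions $\tau_i$ that vanish on $V_i'$ and are sufficiently negative near $\partial V_i''$. Put $\rho=\max_i(-\log d_i+\tau_i\circ\pi)$, the maximum at $z$ being over the $i$ with $\pi(z)\in V_i''$. Then $\rho$ is continuous and bounded below, and $i\partial\bar\partial\rho\ge-C\pi^*\omega_S$. By Richberg's theorem we may make $\rho$ smooth and $\geq1$ by a bounded change, increasing $C$. Then
$$\omega_\Omega=(C+1)\pi^*\omega_S+i\partial\bar\partial(\rho-\log\rho)\ \ge\ \pi^*\omega_S+\rho^{-2}i\partial\rho\wedge\bar\partial\rho.$$
Along a path of finite length, $\rho$ is bounded and the projection to $S$ converges. The boundary distance stays bounded below, so the path converges in $\Omega$. ∎

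*Proof of Proposition 6(2).* Blow up so that $\Delta$ has simple normal crossings. Take the covering of $S\setminus\Delta$ associated with the image subgroup. Over small polydiscs, fill in the branches of $\Delta$ on those sheets where the meridian lifts to a loop. The local pieces are products of discs with coverings of products of punctured discs, so they are Stein. The resulting domain contains a copy of $U$. By Lemmas 7 and 8 it has finite volume, and hence finitely many sheets.

*Proof of Proposition 6(1).* Let $f$ be meromorphic on $U$. Blow up so that $f$ has no indeterminacy near $B$. Its Riemann domain of meromorphic existence over $S$ is locally Stein, because meromorphic functions extend to envelopes of holomorphy [JP]. Give this domain the metric of Lemma 8.

Resolve the discrete set of indeterminacy points of $f$. Modifying the metric in disjoint small balls gives a Kähler form at least half the pull-back. Finally add $f^*\omega_{FS}$. We obtain a complete Kähler surface $\Omega$ on which $\Phi=(\pi,f):\Omega\to S\times\mathbb P^1$ has bounded differential. By Lemma 7 its volume is finite.

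So $\Phi_*[\Omega]$ is a well-defined positive current. It is closed, because completeness provides exhausting cut-off functions whose gradients tend uniformly to $0$. Its Lelong numbers are at least $1$ on the graph of $f|_U$. By Siu's theorem [Si] and Chow's theorem, that graph lies in an algebraic surface. Hence $f$ is algebraic.

Let $S'\to S$ be a smooth model of $\mathbb C(S)(f)$, in which one component of the preimage of $U$ is a copy of $U$. Suppose the degree exceeds $1$. Then $Z$ pulls back to $Z_1+Z_2$, with $Z_1\cong Z$, where the $Z_i$ are disjoint, nonzero and nef. They are numerically proportional by the Hodge index theorem.

If $H^1(S',\mathcal O)=0$, multiples of $Z_1$ and $Z_2$ span a pencil. Otherwise the Albanese map contracts $Z_1$, whose components are rational, and its image is a curve because $Z_1^2=0$. In both cases $Z_1$ supports a fibre of a fibration. The nearby fibres lie in the copy of $U$, so $Z$ moves, a contradiction. ∎

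## 6. Two cases that give (E)

If $Z$ moves, there is a nonconstant rational function with poles only on $B$. Its polar divisor is nef, hence a multiple of $Z$. Stein factorization gives a morphism $P:S\to\mathbb P^1$ with connected fibres and $P^*(\infty)=nZ$. We have $n=1$, since otherwise an $n$-th root of $P$ on a simply connected neighbourhood of $B$ would disconnect the fibres. As $B\subset D$, the function $P$ is a polynomial.

For admissible $\sigma$, the limit of $e^\sigma/P$ defines a nowhere zero holomorphic function on $B$, hence a constant. Scale $P$ so that it is $1$. Over a sector at $P=\infty$ with a chosen branch of $\log P$, the admissible germs with $\sigma-\log P\to0$ form one $G_0$-orbit at each point. Therefore:

$$\text{Over a narrow sector around }\arg P=j\pi/\kappa,\ \ w_j\circ\sigma\text{ is single-valued modulo }\Lambda.\tag{6}$$

We distinguish three cases.

- **Case I.** $Z$ does not move.
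- **Case II.** $Z$ moves, $\Lambda$ has rank two, and $B$ contains a saddle-node.
- **Case III.** $Z$ moves, and Case II does not hold.

In Cases I and II we first show that $\varpi=M\omega_X$ exists, that $M^4$ or $M^6$ is rational, and that the global monodromy group $\Gamma\subset\operatorname{Aff}(\mathbb C)$ of $w=\int\varpi$ is discrete.

### Case I

Suppose the rank is one. By Proposition 6, $q$ is rational. Let $\partial_1+p\,\partial_2$ be the rational vector field parallel to $X$. For $H=H_j\circ\sigma$, the functions $(\partial_2H)^{-1/2}$ and $H(\partial_2H)^{-1/2}$ solve
$$\partial_2^2\psi+\tfrac12q\psi=0,\qquad \partial_1\psi+p\,\partial_2\psi=\tfrac12(\partial_2p)\psi.$$
This system is a flat rational $\mathfrak{sl}_2$-connection. It is irregular along $B$, where $H$ grows exponentially. It is regular along every other curve meeting $U$, since $H$ is locally meromorphic on $U\setminus B$.

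By [LPT, Theorem E], an irregular flat meromorphic $\mathfrak{sl}_2$-connection on a projective manifold has, up to projective birational equivalence, one of two forms. Either it is pulled back from a curve by a rational map, or after a generically finite cover its matrix is diagonal or strictly triangular.

In the first alternative, resolve the rational map. The irregular locus is a union of full fibres, and one of its connected components lies over $B$. So $Z$ moves, which is excluded.

In the second alternative, some nonconstant ratio $\tilde H$ of solutions has $d\tilde H$ or $d\tilde H/\tilde H$ algebraic. On $\Sigma_j$, the function $\tilde H$ is a Möbius function of $H_j$. By (U), $d\tilde H$ cannot be algebraic. So $d\tilde H/\tilde H$ is algebraic, and $\tilde H$ has no zeros or poles far out. This forces $\tilde H=\text{const}\cdot H_j^{\pm1}$ for every $j$. Hence the $dw_j$ agree on overlaps.

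In either rank, Corollary 5 and Proposition 6 now show that $M^d$ is rational.

We claim $d>1$. Otherwise $\varpi$ is a closed rational form on the plane, so $\varpi=dQ+\sum\lambda_i\,df_i/f_i$ with $Q$ and the $f_i$ rational. By Corollary 5, $B$ is a connected component of the polar divisor of $Q$. That divisor is nef and orthogonal to $Z$, hence numerically proportional to $Z$. So $Z$ moves, a contradiction.

Thus $\gamma$ acts on $w$ by a rotation of finite order normalizing $\Lambda$. The monodromy of $w$ near $B$ is therefore discrete. By Proposition 6(2) it has finite index in $\Gamma$, so $\Gamma$ is discrete.

### Case II

By (5) and Corollary 5, the divisor of $M^d$ on $U$ is the restriction of an algebraic divisor. It is principal on the fibres of $P$ near infinity, hence on the generic fibre. So $M^d=\varphi(P)M_0$, with $M_0$ rational and $\varphi$ meromorphic near infinity. By (4), the residue of $\varpi$ along an algebraic weak separatrix is a nonzero constant. It follows that $\varphi$ is algebraic, and so is $M$.

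Any conjugate of $M$ is $\zeta M$ for a constant $\zeta$, since there is no algebraic first integral. The residues on a fibre of the $d$ branches of $(\varphi(P)M_0)^{1/d}\omega_X$ form a finite nonempty subset of $(2\pi i)^{-1}\Lambda\setminus\{0\}$. Residues of closed forms are constant, so this set is unchanged by continuation in $P$. Hence it is invariant under each $\zeta$. These roots of unity preserve a nonzero discrete subgroup of $\mathbb C$, so they form a group of order $1,2,3,4$ or $6$. Thus $M^4$ or $M^6$ is rational.

Remove the zeros and poles of $\varpi$ and finitely many fibres, so that $P$ becomes a fibre bundle. By (6), the monodromy on a fibre lies in $\Lambda$. Let $W\subset E$ be a component containing a weak separatrix at $B$. Let $\Gamma_W$ be the monodromy on a punctured tube about the remaining part of $W$. It preserves the residue, so it consists of translations. As $W$ is finite over the base, $\Lambda+\Gamma_W$ has finite index in $\Gamma$.

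On a transversal to $W$ near $B$, the curve $L$ is given by $w\in A_0$, with $w$ ranging over a half-plane. Continuation along $W$ preserves $L$. So each element of $\Gamma_W$ preserves $A_0$ in a half-plane, and then everywhere by $\Lambda$-periodicity. As $A_0$ is discrete and nonempty, $\Lambda+\Gamma_W$ and $\Gamma$ are discrete.

### The first integral in Cases I and II

The zeros and poles of $\varpi$ form an invariant algebraic curve $\Delta$. The discrete group of isometries $\Gamma$ has a nonconstant invariant meromorphic function $\Phi$. It is elliptic in rank two, and rational in $e^{2\pi iw}$ in rank one. Then $f=\Phi(w)$ is a meromorphic first integral on $S\setminus\Delta$.

Meromorphic functions extend across negative definite curves, by Grauert's contraction theorem and Levi's theorem. We use this to extend $f$.

*First suppose that the rank is one or that $B$ has no saddle-node.* Then we are in Case I. By (4), $f$ is meromorphic on $U\setminus B$. By Levi's theorem, it extends across general points of each component of $\Delta$ that meets $B$ without lying in $B$. The components disjoint from $B$ form a negative definite curve, by the Hodge index theorem and because $Z$ does not move. So $f$ is meromorphic on $S\setminus B$.

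*Now suppose that the rank is two and $B$ has a saddle-node.* We need two local observations.

At any saddle-node of $\mathcal F$, apply (U) on $T_p$ to a power of $\varpi/(dh/h)$. This shows that $\varpi$ is a constant multiple of $dh/h$. So its order is less than $-1$ on the strong separatrix, and equals $-1$ on the weak one.

At a nondegenerate singularity, let $\alpha-1$ and $\beta-1$ be its rational orders on the two separatrices. Closedness gives $\alpha+\lambda\beta=0$. As $\lambda\notin\mathbb Q_{>0}$, we have $\alpha<0$ if and only if $\beta<0$.

Let $C\subset E$ be the strong separatrix of a saddle-node. By these observations, $\varpi$ has order less than $-1$ on the whole class of $C$, in the sense of Lemma 1. No member of this class is then a weak separatrix. So the class is a block, and equals $B$.

By Lemma 1(1) and (5), every invariant algebraic curve meeting $E$ therefore lies in $E$. The other components of $\Delta$ are disjoint from $E$. They form a negative definite curve, because $E$ contains a further component $W$ meeting $B$, and $(nZ+W)^2>0$ for large $n$. So $f$ is meromorphic on $S\setminus E$.

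In both situations $f$ descends to $\mathbb C^2$. This proves (E) in Cases I and II.

## 7. Case III

By (4) and (6), over a narrow sector $V_j$ at infinity there is a nonconstant first integral $F_j$ on all of $P^{-1}(V_j)$. In rank one it is the meromorphic function $H_j\circ\sigma$. In rank two it is the map $w\circ\sigma$ to $\mathbb C/\Lambda$.

The next lemma is essentially Painlevé's reduction of equations whose solutions have finitely many movable branches. We give a proof by descent.

**Lemma 9.** *There are a fibred surface $S_1\to\mathbb P^1$ with connected fibres, a foliation $\mathcal F_1$ transverse to its general fibre, and a dominant rational map $\pi:S\dashrightarrow S_1$ over $\mathbb P^1$, such that $\mathcal F=\pi^*\mathcal F_1$ and every $F_j$ factors through $\pi$.*

*Proof.* Let $k=\mathbb C(P)$, let $\mathcal C$ be the generic fibre over $k$, and let $\delta=X/X(P)$. Take a sufficiently saturated and homogeneous differentially closed field $\mathcal U\supset k$. Fields of meromorphic functions on sectors embed in $\mathcal U$ over $k$. The fixed field of the differential automorphisms of $\mathcal U/k$ is $k$.

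Let $\mathcal K$ be the field of $\delta$-constants of $\mathcal U(\mathcal C)$. By relative GAGA, each $F_j$ supplies elements of $\mathcal K$ outside $\mathcal U$. The fields $\mathcal K$ and $\mathcal U$ are linearly disjoint over the constants of $\mathcal U$. So $\mathcal U\mathcal K$ is the function field of a smooth projective curve $\mathcal Y$ defined over those constants, and $\delta$ preserves all its local rings.

The divisor $\mathcal C\times_{\mathcal Y}\mathcal C$ is invariant under all differential automorphisms over $k$, so it is defined over $k$. The curve $\mathcal Y$ is the normalized image of the associated map from $\mathcal C$ to a symmetric power. Hence $\mathcal C\to\mathcal Y$ descends to $k$. The descended function field $k(\mathcal C)\cap\mathcal U\mathcal K$ is $\delta$-stable, and $\delta$ preserves its local rings. This is the required transversality. ∎

Remove finitely many fibres, including $B$ and those containing components of $E$ or singular points of $\mathcal F$. We may then assume that $\pi:S^\circ\to S_1^\circ$ is finite, and that $\mathcal F_1$ makes $S_1^\circ$ a flat bundle. Let $Y$ be its fibre and $\Gamma_1\subset\operatorname{Aut}(Y)$ its monodromy group. Leaves of $\mathcal F_1$ correspond to $\Gamma_1$-orbits.

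**Lemma 10.** *For every transcendental trajectory, $L\cap S^\circ$ is the full preimage of a leaf $L_1$. The corresponding orbit $O$ has finitely many accumulation points, all in $\pi(E)$, and its own points are isolated.*

*Proof.* Let $L_1$ be the leaf containing $\pi(L\cap S^\circ)$. Since $\pi$ is finite, every leaf in $\pi^{-1}(L_1)$ maps onto $L_1$.

Choose $j$ with $A_j\neq\emptyset$. By (2), (4) and (L3), $L$ contains an entire level set of $F_j$ over the far part of $V_j$. This set is a union of fibres of $\pi$. So $L$ meets every leaf in $\pi^{-1}(L_1)$, which proves the first assertion.

As $\pi$ is finite, $L_1$ is closed and analytic outside $\pi(E)$. So the accumulation points of $O$ lie in the finite set $Y\cap\pi(E)$. If one point of $O$ were an accumulation point, all would be. Then $O$ would be finite, which is absurd. ∎

We now distinguish the genus of $Y$. We use the big Picard theorem in the following form [Ko]: a holomorphic map from $\mathbb D^*\times\mathbb D$ to a hyperbolic algebraic curve extends to a map from $\mathbb D^2$ to its compactification.

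**Genus at least two.** After a finite base change the fibration is a product. As $Y$ has no nonzero holomorphic vector field, $\mathcal F_1$ is horizontal. All leaves are then algebraic, which is excluded.

**Genus one.** The $j$-invariant is constant. The Weierstrass equation of the Jacobian gives an algebraic relative $1$-form with constant period lattice, whose fourth or sixth power is rational. Transport along $\mathcal F_1$ between nearby fibres preserves periods, hence preserves this form. Extending it by zero along $\mathcal F_1$ therefore gives a closed form. Its pull-back supplies $M$.

The group $\Gamma_1$ acts by isometries, and the points of $O$ are isolated. So $O$ and $\Gamma_1$ are finite. We obtain a first integral $S^\circ\to Y/\Gamma_1$.

Consider a general point of an affine component of a removed fibre. It has a neighbourhood disjoint from $L$. After a finite local ramified cover, the first integral lifts to $Y$, and by Lemma 10 the lift omits $O$. It extends by Picard's theorem. Compose with a nonconstant rational function on $Y/\Gamma_1$, and use Levi's theorem at the remaining points. This gives a meromorphic first integral on $\mathbb C^2$, so (E) holds.

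**Genus zero.** By Tsen's theorem, $\mathbb C(S_1)=\mathbb C(P,R)$. Transversality says that $\delta R$ is a polynomial of degree at most two in $R$ over $\mathbb C(P)$. This is (R), and part (A) is proved.

It remains to prove (B) in genus zero. By Lemma 10, three transcendental trajectories give three distinct orbits $O_1,O_2,O_3\subset\mathbb P^1$, each consisting of isolated points. Choose a point in each. An element of $\Gamma_1$ close to the identity fixes all three points, so $\Gamma_1$ is discrete.

The closure of $O_1$ is countable, so $\Gamma_1$ is elementary. Its limit set $Y_0$ has at most two points. Some $O_i$ is not contained in $Y_0$, and this orbit accumulates at every point of $Y_0$. By Lemma 10, the leaves through $Y_0$ are algebraic. Hence none of the three orbits meets $Y_0$.

The quotient $(\mathbb P^1\setminus Y_0)/\Gamma_1$ is a compact Riemann surface $\bar Y$ minus a finite set. We obtain a nonconstant holomorphic first integral $f:\mathbb C^2\setminus\Delta\to\bar Y$, for some algebraic curve $\Delta$. By Lemma 10, the three trajectories are three full level sets of $f$.

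Their closures are analytic in $\mathbb C^2$, so they meet $\Delta$ in a discrete set. Near a general point of $\Delta$, the map $f$ therefore omits three values, and it extends by Picard's theorem. Composing with a nonconstant rational function on $\bar Y$ and applying Levi's theorem gives a meromorphic first integral on $\mathbb C^2$. The closure of each nonconstant trajectory is an irreducible component of a level curve, so every such trajectory is proper. This proves (B). ∎
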